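\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{strong}{Theorem 1a}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\vb}{\bar v}
\newcommand{\eb}{\bar e}

\title{A short proof of Krone's average degree conditions\\ for large highly connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader conjectured that average degree $3k-1$ forces a $(k+1)$-connected subgraph. Krone proved that $3.109k-1$ suffices, even for a subgraph on more than $1.2k$ vertices, and gave further conditions that force larger subgraphs. We give a shorter, self-contained proof of his theorem. The main tool is an edge count whose weights come from vectors attached to the vertices. It lets the two sides of a separation share the cost of the separator. The two statements for small subgraphs then follow from a single formula, which also lowers the factor to $3.108$, and below $3.1$ for $k\ge14$ if the order of the subgraph is not prescribed.
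\end{abstract}

\noindent\hrulefill\medskip

Mader \cite{Mader} showed in 1972 that an average degree linear in $k$ forces a $(k+1)$-connected subgraph. His later conjecture \cite{MaderConj} implies that $3k-1$ is enough. The factor $2+\sqrt2$ that he obtained was reduced to $\frac{193}{60}$ by Yuster \cite{Yuster} and to $\frac{19}{6}$ by Bernshteyn and Kostochka \cite{BK}.

Carmesin \cite{Carmesin} asked for a subgraph on more than $2k$ vertices and identified $\frac{10}{3}$ as the optimal factor. His separator trees were carried over to hypergraphs by Ma, Xie and Zheng \cite{MXZ}. Krone \cite{Krone} reported that Carmesin's proof of sufficiency is incomplete, and established the following more general result by induction.

\begin{theorem}[Krone]\label{main}
Let $k$ be a positive integer, and suppose that
\begin{enumerate}
\item[(1)] $\sigma\ge\sqrt{2/3}$ and $\delta=2+\sigma+\frac1{3\sigma}$, or
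\item[(2)] $\sigma=\frac13\sqrt{5/2}$ and $\delta=2+\frac{11}{3\sqrt{10}}$, or
\item[(3)] $\sigma=0.2$ and $\delta=3.109$.
\end{enumerate}
Then average degree at least $\delta k-1$ forces a $(k+1)$-connected subgraph on more than $(1+\sigma)k$ vertices.
\end{theorem}

We prove all three parts, and obtain (2) and (3) as instances of one statement.

\begin{theorem}\label{small}
The conclusion of Theorem \ref{main} also holds for
\[
0<\sigma\le\tfrac13\sqrt{5/2}\qquad\text{and}\qquad \delta=2+\frac{13+6\sigma^2}{2\sqrt{35+18\sigma^2}},
\]
provided that $\sigma\ge0.2$ or $\sigma k\ge1$.
\end{theorem}

The largest value of $\sigma$ gives exactly (2). The value $\sigma=0.2$ gives $\delta=3.1076\ldots$, which implies (3). Taking $\sigma=1/k$ gives $\delta<3.1$ for $k\ge14$.

Krone's proof, the only one of Theorem \ref{main} that we know, deletes the edges inside a family of disjoint vertex sets and carries a real ``rating'' of the graph through the induction. Its base cases for (2) and (3) rest on a constrained optimization along a chain of separations (Lemmas 4--7 of \cite{Krone}) and on a series of numerical checks. We replace the families by vectors and only discount the edges. The resulting invariant is subadditive over separations (Lemma \ref{split}), so no rating is needed. One short induction (Lemma \ref{base}) takes the place of the optimization.

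Several ingredients are not new. Induction over separations is Mader's method, Lemma \ref{matula} is a form of a bound of Matula \cite{Matula}, and the scaling by $k$ appears in \cite{BK}. The careful accounting of edges inside separators is due to Carmesin. From Krone we take the counting of ordered pairs and the idea of strengthening the induction by anticliques. In part (1) we also use his decomposition into a core and a small remainder, and his asymmetric way of combining two cores. Attaching vectors to vertices is a familiar device from Lov\'asz \cite{Lovasz}.

\section{A weighted edge number and the strengthened statement}

Graphs are finite, simple and nonempty, and $k$ is fixed. We write $r_+=\max\{r,0\}$.
\begin{itemize}
\item For a vertex set $U$ let $\vb(U)=|U|/k$. The \emph{amount} of a set of ordered pairs is its cardinality divided by $k^2$. For a graph $G$ with vertex set $V$ we put $g=g(G)=\vb(V)-1$.
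\item A \emph{link} is an ordered pair $(u,v)$ of equal or adjacent vertices. Let $\eb(G)$ be the amount of links, and $N(G)=(1+g)^2-\eb(G)$ the amount of non-links.
\item A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ such that $T=A\cap B$ has exactly $k$ vertices, and $A'=A\setminus T$ and $B'=B\setminus T$ are nonempty with no edge between them. We always write $a=\vb(A')=g(G[A])$ and $b=\vb(B')=g(G[B])$, so $g=a+b$.
\item $G$ is \emph{admissible} if none of its subgraphs on more than $(1+\sigma)k$ vertices is $(k+1)$-connected.
\end{itemize}
Subgraphs of admissible graphs are admissible. If $\sigma k\ge1$, then an admissible graph with $g>\sigma$ has at least $k+2$ vertices and therefore has a separation. A graph of average degree at least $\delta k-1$ satisfies
\begin{equation}\label{dense}
\eb(G)\ge\delta(g+1)\qquad\text{and hence}\qquad g\ge\delta-1 .
\end{equation}

A \emph{labelling} $x$ assigns to each vertex $v$ a vector $x_v\in[0,\infty)^d$ of Euclidean norm at most $1$, where $d$ is arbitrary. Put
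\[
x(U)=\frac1k\sum_{v\in U}x_v,\qquad
w_x(G)=\frac1{k^2}\sum_{\text{links }(u,v)}\Big(1-\frac23\langle x_u,x_v\rangle\Big).
\]
All inner products lie in $[0,1]$. Thus every link has positive weight, and $\|x(U)\|$ is increasing in $U$ and at most $\vb(U)$. With $\varphi(s)=\frac13(1-s^2)_+$, the \emph{excess} of $G$ is
\[
\exc(G)=\sup_x\big(w_x(G)-\varphi(\|x(V)\|)\big)-\delta g .
\]
Adding edges cannot decrease the excess, so we may complete vertex sets to cliques when bounding it from above.

\begin{strong}
Let $\sigma k\ge1$, and suppose that
\begin{enumerate}
\item[(A)] $\sigma\ge\sqrt{2/3}$, \ $\gamma=\sigma+\frac1{3\sigma}$ \ and \ $\delta=2+\gamma$, or
\item[(B)] $\sigma^2\le\frac5{18}$, \ $\gamma=\sqrt{\frac{35}{36}+\frac{\sigma^2}2}$ \ and \ $\delta=2+\gamma+\frac1{9\gamma}$.
\end{enumerate}
Then every admissible graph $G$ with $g\ge\gamma$ has $\exc(G)\le0$.
\end{strong}

The value of $\delta$ in (B) equals the one in Theorem \ref{small}. For the zero labelling, $\exc(G)\le0$ gives $\eb(G)\le\delta g+\frac13$. Since $\delta-1\ge\gamma$, no admissible graph satisfies \eqref{dense}. So Theorem 1a implies Theorems \ref{main} and \ref{small} when $\sigma k\ge1$.

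In the remaining case $\sigma k<1$ we have $k\le4$, and every $(k+1)$-connected graph has at least $k+2>(1+\sigma)k$ vertices. All our values of $\delta$ exceed $\frac{49}{16}$, so Lemma \ref{smallk} below settles this case. It uses Matula's bound, which we will need again later.

\begin{lemma}\label{matula}
If $\sigma k\ge1$ and $G$ is admissible with $g>0$, then $N(G)\ge\frac23(g^2-\sigma^2)$.
\end{lemma}

\begin{proof}
This is trivial for $g\le\sigma$. Otherwise take a separation with $a\ge b$ and use induction, noting that $N(G)-N(G[A])\ge2ab\ge\frac23(g^2-a^2)$.
\end{proof}

\begin{lemma}\label{smallk}
For $k\le4$, average degree at least $\frac{49}{16}k-1$ forces a $(k+1)$-connected subgraph.
\end{lemma}

\begin{proof}
By \eqref{dense}, it suffices to show $\eb(G)\le\frac{49}{16}g+\frac1k$ for graphs with $g>1$ and no $(k+1)$-connected subgraph. If $g\le2$, then $g\in[\frac54,2]$. Lemma \ref{matula} with $\sigma=\frac1k$ and the inequality $\frac2{3k^2}-\frac1k\le-\frac5{24}$ give
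\[
\eb(G)-\tfrac1k\le\tfrac{19}{24}+2g+\tfrac13g^2\le\tfrac{49}{16}g,
\]
where the last step holds at $g=\frac54$ and $g=2$, and hence in between. If $g>2$, take a separation with $a\ge b$, so that $a>1$, and use induction. For $b\le1$ we have $\eb(G)\le\eb(G[A])+2b+b^2\le\eb(G[A])+3b$. For $b>1$ we have $\eb(G)\le\eb(G[A])+\eb(G[B])-\frac1k$, because the links $(v,v)$ with $v\in T$ lie in both sides.
\end{proof}

\section{Proof of Theorem 1a}

The first lemma is the reason for the definition of the excess.

\begin{lemma}\label{split}
Every separation satisfies $\exc(G)\le\exc(G[A])+\exc(G[B])$.
\end{lemma}

\begin{proof}
Let $x$ be a labelling and $s=\|x(V)\|$. Take a unit vector $e$ with nonnegative coordinates and $\langle e,x(V)\rangle=s$. Choose $\alpha,\beta\ge0$ with $\alpha+\beta=1$ and $\beta\langle e,x(A')\rangle=\alpha\langle e,x(B')\rangle$. Using one extra coordinate, label $G[A]$ by
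\[
x^A_v=(x_v,0)\quad(v\in A'),\qquad x^A_v=\big(\alpha x_v,\sqrt{1-\alpha^2}\,\big)\quad(v\in T).
\]
Label $G[B]$ in the same way with $\beta$ in place of $\alpha$.

The choice of $\alpha$ gives $\langle e,x(A')+\alpha x(T)\rangle=\alpha s$. Hence $\|x^A(A)\|^2\ge\alpha^2s^2+1-\alpha^2$, and so $\varphi(\|x^A(A)\|)\le\alpha^2\varphi(s)$. Together with the same bound for $B$, this yields
\[
\varphi(\|x^A(A)\|)+\varphi(\|x^B(B)\|)\le\varphi(s).
\]
It remains to show $w_x(G)\le w_{x^A}(G[A])+w_{x^B}(G[B])$. Consider a link $(u,v)$ and put $t=\langle x_u,x_v\rangle$. If it is not inside $T$, it lies in one side, where its inner product is $t$, $\alpha t$ or $\beta t$. So its weight has not dropped. If it is inside $T$, its two new weights add up to
\[
\tfrac23+\tfrac23(\alpha^2+\beta^2)(1-t)\ \ge\ \tfrac23+\tfrac13(1-t)\ \ge\ 1-\tfrac23t. \qedhere
\]
\end{proof}

\begin{lemma}\label{delete}
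Let $U\subsetneq V$, and let $m$ be the amount of links with at least one end in $U$.
\begin{enumerate}
\item[(i)] $\exc(G)\le\exc(G-U)+m-\delta\vb(U)+\frac23\vb(U)$.
\item[(ii)] If $U$ is a clique, then $\exc(G)\le\exc(G-U)+m-\delta\vb(U)+\frac19$.
\item[(iii)] If $U$ and $V\setminus U$ are both cliques, then $\exc(G)\le\eb(G)-\delta g-\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a labelling, $s=\|x(V)\|$, $s'=\|x(V\setminus U)\|$ and $y=\min\{1,\|x(U)\|\}$. Then
\[
\varphi(s')-\varphi(s)\le\varphi(s')-\varphi(s'+y)\le\tfrac13(2y-y^2),
\]
since the middle term is largest for $s'=1-y$. Now (i) follows from $w_x(G)\le w_x(G-U)+m$ and $y\le\vb(U)$. If $U$ is a clique, its links are discounted by at least $\frac23y^2$ in total, and $\frac13(2y-y^2)-\frac23y^2=\frac23y-y^2\le\frac19$ gives (ii). In (iii), the two cliques are discounted by $\frac23(\|x(U)\|^2+s'^2)\ge\frac13s^2$, and $\frac13s^2+\varphi(s)\ge\frac13$.
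\end{proof}

Given a separation, complete $B'$ to a clique and delete it. Here $m\le2b+b^2$, so
\begin{equation}\label{peel}
\exc(G)\le\exc(G[A])+b^2-(\delta-2)b+\min\big\{\tfrac23b,\tfrac19\big\}.
\end{equation}

\subsection*{Proof of Theorem 1a (A)}

Put $\tau=\frac1{3\sigma}$. Then $\delta=2+\sigma+\tau$, $\sigma\ge2\tau$ and $\sigma\ge\frac23$. Moreover,
\begin{equation}\label{parabola}
c^2\le(\sigma+\tau)c-\tfrac13\qquad\text{for }c\in[\tau,\sigma].
\end{equation}
A \emph{core} of $G$ is a set $K$ with $c=\vb(K)-1\in[\tau,\sigma]$ such that $L=V\setminus K$ has $\ell=\vb(L)<\tau$ and each vertex of $L$ has at most $k$ neighbors in $K$. A graph with a core has $g<\gamma$, so it is enough to prove the following by induction on $|V|$:
\begin{center}
\emph{An admissible graph with $g\ge\tau$ has a core or has excess at most $0$.}
\end{center}
If $g\le\sigma$, then $V$ is a core. Otherwise take a separation. Its larger side has $g$-value above $\frac\sigma2\ge\tau$.

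\medskip\noindent\textbf{Case I:} one side is small, say $b<\tau\le a$.

If $\exc(G[A])\le0$, then $\exc(G)\le0$ by \eqref{peel}, as $b+\frac23\le\tau+\sigma$. Otherwise $G[A]$ has a core $K$. Every vertex of $V\setminus K$ has at most $k$ neighbors in $K$, and $\ell=\vb(V\setminus K)<2\tau\le\sigma$. If $\ell<\tau$, then $K$ is a core of $G$. If not, complete $K$ and $V\setminus K$ to cliques. By \eqref{parabola}, the amount of links is then at most $(1+c)^2+2\ell+\ell^2\le\delta g+\frac13$, and Lemma \ref{delete}(iii) applies.

\medskip\noindent\textbf{Case II:} $a,b\ge\tau$.

By Lemma \ref{split} and the induction hypothesis, we may assume that some side has a core $K$. Let $L$ be the rest of that side, $z=\vb(L\cap T)$ and $D=L\setminus T$. The links meeting $D$ have amount at most $2(\ell-z)+\ell^2-z^2$. By Lemma \ref{delete}(i), deleting $D$ lowers the excess by at most
\begin{equation}\label{trim}
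(\ell-z)\big(\ell+z+\tfrac23-\sigma-\tau\big)\le(\ell-z)z\le z(\tau-z).
\end{equation}

Suppose first that this side is $B$ and that $\exc(G[A])\le0$. In $G-D$, complete $C=K\setminus T$ to a clique and delete it, which leaves $G[A]$. We have $\vb(C)=c+z$. The links meeting $C$ have amount at most $(1+c)^2-(1-z)^2$ inside $K$, and at most $2z$ between $C$ and $L\cap T$. Lemma \ref{delete}(ii), \eqref{trim} and \eqref{parabola} give
\begin{align*}
\exc(G)&\le z(\tau-z)+(1+c)^2-(1-z)^2+2z-\delta(c+z)+\tfrac19\\
&\le-\tfrac29+(2-\sigma)z-2z^2\ \le\ -2\big(z-\tfrac13\big)^2\ \le\ 0 .
\end{align*}

Up to symmetry, the only other possibility is that there are cores $K_1$ of $G[A]$ and $K_2$ of $G[B]$ with $z_1\ge z_2$. Let $G'=G-D_1-D_2$. Its vertex set consists of $K_1$, $L_1\cap T$ and $K_2\setminus T$, so $g'=g(G')=c_1+z_1+c_2+z_2$. A vertex of $K_2\setminus T$ has at most $|K_1\cap T|=(1-z_1)k$ neighbors in $K_1$. Complete $K_1$ and its complement in $G'$ to cliques. The amount of links is then at most
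\begin{align*}
(1+c_1)^2+2z_1&+2(c_2+z_2)(1-z_1)+(z_1+c_2+z_2)^2\\
&=1+2g'+c_1^2+c_2^2+z_1^2+z_2^2+2c_2z_2\\
&\le\delta g'+\tfrac13-z_1(\tau-z_1)-z_2(\tau-z_2),
\end{align*}
by \eqref{parabola} and $2c_2z_2\le\sigma(z_1+z_2)$. Lemma \ref{delete}(iii) and two applications of \eqref{trim} give $\exc(G)\le0$. \qed

\subsection*{A bound for graphs of small order}

All base cases of (B) come from the next lemma.

\begin{lemma}\label{base}
If $\sigma k\ge1$ and $G$ is admissible with $g>0$, then
\[
\exc(G)\le F(g):=\tfrac37g^2-(\delta-2)g+\tfrac23+\tfrac27\sigma^2+\tfrac\sigma3(2\sigma-g)_+ .
\]
\end{lemma}

\begin{proof}
Fix a labelling $x$ and let $s=\|x(V)\|$. Give a pair $(u,v)$ with $t=\langle x_u,x_v\rangle$ the \emph{value} $t$ if it is a link, and $3-t$ otherwise. Note that $3-t\ge2\ge t+1$. Let $Z(U)$ be the total value of the pairs in $U\times U$, divided by $k^2$. Comparing the contributions of each pair shows
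\[
w_x(G)=(1+g)^2-\tfrac13\big(s^2+Z(V)\big).
\]
As $\frac13s^2+\varphi(s)\ge\frac13$, it suffices to prove $Z(V)\ge\frac{12}7g^2-\frac67\sigma^2-\sigma(2\sigma-g)_+$.

Starting from $V$, pass repeatedly to the larger side of a separation until a set $K$ with $c=\vb(K)-1\in(0,\sigma]$ is reached. Put $\theta=(c-\|x(K)\|^2/c)_+\le\sigma$. Going back up this chain, we show that each of its sets $U$, with $h=\vb(U)-1$, satisfies
\begin{equation}\label{Z}
Z(U)\ge\tfrac{12}7h^2-\tfrac67\sigma^2-\theta(2\sigma-h)_+ .
\end{equation}
For $U=K$ this follows from $Z(K)\ge\|x(K)\|^2\ge c^2-\theta c$ and $c\le\sigma$.

Now let $(A,B)$ be the chosen separation of $G[U]$, where $a\ge b$ and \eqref{Z} holds for $A$. Put $p=x(A')$ and $q=x(B')$. The pairs between $A'$ and $B'$ contribute $6ab-2\langle p,q\rangle$ to $Z(U)$.

Suppose that $b\ge\frac34a$. The pairs inside $A'$ or inside $B'$ contribute at least $\|p\|^2+\|q\|^2$ plus the amount of their non-links. Every non-link meeting $T$ has value at least $2$, which pays for counting it in both sides. Therefore
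\[
Z(U)\ge6ab+\|p-q\|^2+N(G[A])+N(G[B]).
\]
We apply Lemma \ref{matula} to both sides, and use $N(G[B])\ge\frac27N(G[B])$, to get
\begin{align*}
Z(U)&\ge6ab+\tfrac23(a^2-\sigma^2)+\tfrac4{21}(b^2-\sigma^2)\\
&=\tfrac{12}7h^2-\tfrac67\sigma^2+\tfrac2{21}(a-b)(16b-11a).
\end{align*}
The last term is nonnegative, so \eqref{Z} holds.

Suppose that $b<\frac34a$. Since $K\subseteq A$, there is a set $Q\subseteq K\cap A'$ with $\vb(Q)=c$. It satisfies $\|x(Q)\|^2\le\min\{c^2,\|x(K)\|^2\}=c(c-\theta)$. By Cauchy--Schwarz, $\|p\|^2\le(\|x(Q)\|+a-c)^2\le a(a-\theta)$. With $\|q\|\le b\le a$, we get
\[
2\langle p,q\rangle\le\tfrac ba\|p\|^2+\tfrac ab\|q\|^2\le b(a-\theta)+\|q\|^2+(a-b)b .
\]
The pairs inside $B'$ contribute at least $\|q\|^2$, so
\[
Z(U)-Z(A)\ge6ab-2\langle p,q\rangle+\|q\|^2\ge4ab+b^2+\theta b\ge\tfrac{12}7(h^2-a^2)+\theta b,
\]
where the last step uses $5b\le4a$. Hence \eqref{Z} passes from $A$ to $U$.
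\end{proof}

\subsection*{Proof of Theorem 1a (B)}

Here $\frac{35}{36}<\gamma^2\le\frac{10}9$ and $2\sigma\le\gamma$. Put
\[
f(r)=r^2-(\delta-2)r+\tfrac19=(r-\gamma)\big(r-\tfrac1{9\gamma}\big).
\]
By the choice of $\gamma$, the convex function of Lemma \ref{base} is
\[
F(r)=f(r)+\tfrac47(\gamma^2-r^2)+\tfrac\sigma3(2\sigma-r)_+ .
\]
Let $G$ be admissible with $g\ge\gamma$, and take a separation with $a\ge b$. We use induction on $|V|$.

If $b\ge\gamma$, Lemma \ref{split} applies. If $a\ge\gamma>b$, then \eqref{peel} applies: we have $f(b)\le0$ for $b\ge\frac1{9\gamma}$, and $b+\frac23\le\delta-2$ for smaller $b$.

So let $a<\gamma$. If $g\le\frac32\gamma$, then $\exc(G)\le F(g)\le0$, because $F(\gamma)=0$ and $F(\frac32\gamma)=\frac{\gamma^2}{28}-\frac1{18}<0$. Otherwise $(a,b)$ lies in the triangle with corners $(\gamma,\gamma)$, $(\gamma,\frac12\gamma)$ and $(\frac34\gamma,\frac34\gamma)$. By \eqref{peel} and Lemma \ref{base},
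\[
\exc(G)\le F(a)+f(b).
\]
The right side is convex in $(a,b)$. It is at most $0$ at the first two corners, as $F(\gamma)=0$ and $\frac1{9\gamma}\le\frac\gamma2$. At the third corner, $2\sigma\le\gamma$ shows that it is at most
\[
\Big(\frac1{36}+\frac{\gamma^2}{16}+\frac{\gamma^2}{24}\Big)+\Big(\frac1{36}-\frac{3\gamma^2}{16}\Big)=\frac1{18}-\frac{\gamma^2}{12}<0 .
\]
This proves Theorem 1a, and with it Theorems \ref{main} and \ref{small}. \qed

\section{The sharp range and the remaining gap}

For $\sigma\ge1$, Carmesin's construction shows that the factor in Theorem \ref{main}(1) is asymptotically optimal; see \cite{Carmesin} and \cite[Theorem 1b]{Krone}. In this range, which includes the factor $\frac{10}3$, even the cores can be avoided.

Replace $\varphi$ by $2\varphi$ in the definition of the excess. Lemma \ref{split} holds with the same proof. We claim that every admissible graph with $g\ge\tau=\frac1{3\sigma}$ now has excess at most $0$. For $g\le\sigma$, complete $V$ to a clique; the excess is at most $(1+g)^2-\frac23-\delta g\le0$ by \eqref{parabola}. For $g>\sigma$, take a separation with $a\ge b$, so that $a\ge\tau$. If $b\ge\tau$, use Lemma \ref{split}. If $b<\tau\le\frac13$, the proof of Lemma \ref{delete}(ii) gives
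\[
\exc(G)-\exc(G[A])\le b^2-(\sigma+\tau)b+\max_{0\le y\le b}\tfrac43(y-y^2)\le0,
\]
since $\sigma+\tau\ge\frac43$. The claim follows by induction. It yields $\eb(G)\le\delta g+\frac23$, which again rules out \eqref{dense}.

As $\sigma\to0$, the factor in Theorem \ref{small} tends to $2+\frac{13}{2\sqrt{35}}=3.0987\ldots$. The argument therefore reaches neither Mader's factor $3$ nor the factor $3+\frac38\sigma^2$ that Krone conjectured for small $\sigma$.

\end{document}
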